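\documentclass[reqno,10pt]{amsart}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\Fu}{\mathcal{F}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\GL}{\operatorname{GL}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[Non-vanishing of theta lifts]{A short proof of a local-global
non-vanishing theorem\\ for symplectic-orthogonal theta lifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Takeda's local-global non-vanishing theorem for theta lifts
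without the doubling method or the Siegel--Weil formula. One local argument,
valid at every place, shows that the relevant big theta lifts are irreducible.
The Maass--Selberg relation then turns a late first occurrence into a zero of
the standard $L$-function.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the non-vanishing of global theta lifts between a
symplectic group and an even orthogonal group over a number field $F$. We give
a short proof of the following theorem of Takeda \cite[Theorem 1.1]{T}.

\begin{thm}\label{T:main}
Let $V$ be an even dimensional quadratic space with discriminant character
$\chi$. Let $\sigma$ and $\pi$ be irreducible spaces of cusp forms on
$\OO(V,\A)$ and $\Sp(2n,\A)$, whose components at each place $v$ are bounded by
a number $e_v<1$.
\begin{enumerate}[(1)]
\item (Lifting to the symplectic group.) Let $\dim V=2n$, and let every
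$\sigma_v$ have a non-zero theta lift to $\Sp(2n,F_v)$. If the partial standard
$L$-function $L^S(s,\sigma)$ has no zero at $s=1$, then the lift of $\sigma$ to
$\Sp(2n,\A)$ is non-zero. If it has a pole there and $n\geq1$, so is the lift
to $\Sp(2n-2,\A)$.
\item (Lifting to the orthogonal group.) Let $\dim V=2n+2$, and let every
$\pi_v$ have a non-zero theta lift to $\OO(V,F_v)$. If $L^S(s,\pi\otimes\chi)$
has no zero at $s=1$, then the lift of $\pi$ to $\OO(V,\A)$ is non-zero. If it
has a pole there and $V=V'\oplus\HH$ with $\HH$ a hyperbolic plane, so is the
lift to $\OO(V',\A)$.
\end{enumerate}
\end{thm}

The word ``bounded'' has the same meaning as in \cite{T}.

\begin{defn}
The Langlands quotient of
$\delta_1|\det|^{e_1}\times\dots\times\delta_t|\det|^{e_t}\rtimes\tau$, with
$\delta_i$ and $\tau$ tempered and $e_1>\dots>e_t>0$, is bounded by $e\geq0$
if all $e_i\leq e$.
\end{defn}

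Two points in the statement need a comment. The twist by $\chi$ is missing from
the first $L$-function of (2) in the preprint of \cite{T}, but the proof there
uses the twisted function. Also, we integrate the theta kernel against the
complex conjugate of a cusp form. Without the conjugation, the local hypothesis
of (2) has to be placed on $\pi_v^\vee$.

Let us recall the known proofs. Takeda follows Roberts \cite{Ro}, who treated
tempered $\sigma$ using an idea of B\"ocherer and Schulze-Pillot \cite{BS}. One
supposes that the first occurrence comes too late and counts the order of a
zero of its $L$-function in two ways. This requires the Langlands data of the
local lifts, obtained from Jacquet modules at the finite places and from the
explicit correspondences \cite{AB,P} at the others. It also requires Roberts'
construction of poles of local doubling integrals, and the theorem of Kudla and
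Rallis \cite{KR} on poles of Siegel Eisenstein series. The more general
criteria of Yamana \cite{Y} and of Gan, Qiu and Takeda \cite{GQT} rest on the
regularized Siegel--Weil formula, the doubling method and the structure of
degenerate principal series.

We also argue from a late first occurrence, say $k\geq1$ steps above the group
in the theorem. In case (2), we lift this first occurrence back to
$\Sp(2n+2)$. The resulting forms have only one exponent, and their constant
terms fill up $\chi|\;|^k\rtimes\pi$. By the Maass--Selberg relation, such
forms can exist only if the global intertwining operator vanishes at $k$. Hence
$L^S(k,\pi\otimes\chi)=0$. The local hypothesis is used only to show that the
constant terms fill up the induced representation. This follows from the
irreducibility of the big theta lift, which we prove by descending from the
stable range.

From the theory of theta lifts we quote the finite length of big theta lifts,
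Li's construction in the stable range, and Rallis' results on constant terms
and unramified lifts. We also quote \cite{BaS}, which depends on the
conservation relations, solely to match two definitions of archimedean
occurrence.

Eisenstein series induced from $\chi|\;|^s\otimes\pi$ were brought into the
study of first occurrence by M{\oe}glin \cite{M}; see also \cite{GJS}. Those
papers treat their poles by the Siegel--Weil formula, whereas we use a zero of
the intertwining operator. Our local argument adapts Langlands' lemma on the
asymptotics of matrix coefficients to the Hermitian form of Li \cite{L}. The
quotient by the radical of this form was shown to be irreducible by He
\cite{He} over $\R$; for $p$-adic fields see \cite{Ch}. Irreducibility of the
big theta lift itself is known for unitary representations in the stable range
\cite{LM,CZ}, and has been decided for tempered representations of $p$-adic
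groups \cite{Ha}. We use none of these irreducibility results beyond Li's. The
assertions about poles follow from Takeda's double pole argument, with
Langlands' theory in place of \cite{KR}.

The paper is arranged as follows. Section 2 fixes the notation and lists the
quoted results, and Section 3 contains an estimate for matrix coefficients.
Section 4 is local, and Section 5 proves Theorem \ref{T:main}. Section 6 is
needed only when $\sup_v e_v=1$. In that case the local bounds do not give the
absolute convergence of the Euler product at $s=2$, on which \cite{T} relies.

\section{Notations and Preliminaries}

We treat the two parts of the theorem together. Let $W$ be a symplectic or
quadratic space of dimension $2n$, with isometry group $G$, and let $\pi$ denote
a representation of $G$. The case $n=0$ is trivial, so let $n\geq1$. As usual,
the split group $\OO(1,1)$ has no cusp forms. Put $\varrho=n+1$ if $W$ is
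symplectic and $\varrho=n$ otherwise. Let $V_k$ be a Witt tower of the opposite
type, indexed so that
\[
  \dim V_k=2\varrho+2k .
\]
The lifts in Theorem \ref{T:main} are those with $k=0$ and $k=-1$. Write $H_k$
for the isometry group of $V_k$ and $\omega_k$ for the smooth Weil
representation of $G\times H_k$. Let $\chi$ and $\chi'$ be the discriminant
characters of $V_k$ and $W$, the one for the symplectic space being trivial.
The letter $K$ denotes a good maximal compact subgroup of the group at hand.
Absolute values are normalized, and norms satisfy $\|tx\|=|t|\,\|x\|$.

\subsection{Mixed models}
Write $V_{k+j}=X\oplus V_k\oplus X^*$. The stabilizer of $X$ is
$N(\GL(X)\times H_k)$; let $\overline N$ be opposite to $N$. We realize
$\omega_{k+j}$ on the Schwartz space $\Sw(W^j,\omega_k)$. For $g\in G$,
$a\in\GL(X)$, $m\in H_k$ and $\nu\in N$ we have
\[
 (g\Phi)(x)=g\,\Phi(g^{-1}x),\quad
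 (am\Phi)(x)=\chi'(\det a)|\det a|^n\,m\,\Phi(xa),\quad
 (\nu\Phi)(0)=\Phi(0).
\]
A Weyl element acts by a multiple of the Fourier transform in $x$.

In the same way let $W_j=Y\oplus W\oplus Y^*$ with $\dim Y=j$, let $G_j$ be its
isometry group, and let $P_j$ be the stabilizer of $Y$. The Weil representation
$\Omega_k$ of $G_j\times H_k$ acts on $\Sw(V_k^j,\omega_k)$. We put
\[
 I_j(s)=\chi|\det|^s\rtimes\pi,\qquad
 (f,f')=\int_K\la f(\kappa),f'(\kappa)\ra\,d\kappa,
\]
where the induction from $P_j$ is normalized. The spaces $I_j(s)$ are identified
with each other by restriction to $K$. The group $\GL(Y)$ acts on $\Phi(0)$ by
$\chi|\det|^{\varrho+k}$, and $\delta_{P_j}^{1/2}=|\det|^{\varrho+(j-1)/2}$. So
every $T\in\Hom_G(\omega_k,\pi)$ gives a $G_j$-map
\begin{equation}\label{E:section}
 \Omega_k\longrightarrow I_j\big(k-\tfrac{j-1}2\big),\qquad
 \Phi\longmapsto f^T_\Phi,\qquad f^T_\Phi(g)=T\big((g\Phi)(0)\big).
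\end{equation}
All of this makes sense both locally and globally.

\subsection{Local lifts}
At archimedean places, representations are smooth Fr\'echet representations of
moderate growth and maps are continuous. We say that an irreducible $\pi$ occurs
in $\omega_k$ if $\Hom_G(\omega_k,\pi)\neq0$. By \cite{BaS} this agrees with the
definition through Harish-Chandra modules used in \cite{T}. Composing with
evaluation at $0$ shows that $\pi$ then occurs in $\omega_{k+j}$.

For unitary $\pi$, fix a non-zero $K$-finite vector $u\in\pi$. Let $\Fu_k$ be
the space of functionals
\[
 \ell(\varphi)=\la T\varphi,u\ra,\qquad T\in\Hom_G(\omega_k,\pi).
\]
Note that $\ell$ determines $T$. The big theta lift $\Theta_k(\pi)$ is the
quotient of $\omega_k$ by the common kernel of these functionals, and $\Fu_k$ is
its dual. It is admissible of finite length \cite{Ho,K}.

\subsection{Global lifts}
For a cusp form $\xi$ on either member of a dual pair, $\theta(\varphi,\xi)$
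denotes the integral of the theta kernel against $\overline\xi$. For cuspidal
$\pi$, let $\Theta_k(\pi)$ be the span of these lifts to $H_k(\A)$, and put
\[
 L(s)=L^S(s,\pi\otimes\chi).
\]
The following facts are due to Rallis \cite{Ra1,Ra2}.
\begin{enumerate}
\item[(R1)] For a cusp form $\xi$ on $H_k(\A)$ and $\Phi\in\Omega_k$, the
constant term of $\theta(\Phi,\xi)$ along $P_j$ is
$g\mapsto\theta((g\Phi)(0),\xi)(1)$.
\item[(R2)] There is a smallest $k$ with $\Theta_k(\pi)\neq0$, called the first
occurrence. This lift is cuspidal, and all later ones are non-zero.
\item[(R3)] If $\Theta_0(\pi)$ is cuspidal and $\tau$ is a constituent of it,
then $L^S(s,\tau\otimes\chi')=\zeta^S(s)L(s)$ for large $S$.
\end{enumerate}

\subsection{Eisenstein series}
For any cuspidal $\pi$, quadratic $\chi$ and $K$-finite $f\in I_1(s)$, the
Eisenstein series $E(f,s)$ has constant term $f_s+M(s)f_s$. We use Langlands'
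theory \cite{MW}. It applies to orthogonal groups by restricting right
translates to the identity component; compare \cite{M,GJS}.
\begin{enumerate}
\item[(E1)] $E(f,s)$ and $M(s)f$ have the same poles, with the same orders. In
$\Re s\geq1$ these are real, simple and finite in number, and $M(s)f$ is bounded
in vertical strips away from them. At such a pole the residue of $(M(s)f,f')$ is
a positive semi-definite form \cite[IV.1, IV.3]{MW}.
\item[(E2)] On vectors unramified outside $S$, the Gindikin--Karpelevich formula
gives
\[
 M(s)=\frac{L(s)}{L(s+1)}\bigotimes_{v\in S}M_v(s).
\]
A local standard intertwining operator has no zeros, as one sees from sections
supported in the open cell.
\end{enumerate}

\section{Bounds of matrix coefficients}

In this section and the next, $F$ is a local field of characteristic $0$, and
$\pi$ is irreducible, unitary and bounded by $e<1$.

Let $a_1^{\pm1},\dots,a_n^{\pm1}$, with $|a_1|\geq\dots\geq|a_n|\geq1$, be the
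eigenvalues of the split torus component $a$ in the Cartan decomposition of
$g\in G$. Put $\Delta(g)=|a_1\cdots a_n|$.

\begin{lemma}\label{L:bound}
The function $\Delta(g)^{-\varrho}\la u,gu\ra$ is integrable on $G$. There is a
continuous seminorm $p$ on $\omega_k$ such that, for $g\in G$ and $h\in H_k$,
\begin{align*}
 |\la g\varphi,\varphi'\ra|&\leq p(\varphi)p(\varphi')\Delta(g)^{-\varrho}
   &&\text{if }k\geq0,\\
 |\la gh\varphi,\varphi'\ra|&\leq
   p(\varphi)p(\varphi')\Delta(g)^{-\varrho}\|h\|^{-n}&&\text{if }k\geq1.
\end{align*}
\end{lemma}

\begin{proof}
The modulus character of the minimal parabolic subgroup satisfies
$\delta(a)^{1/2}=\prod|a_i|^{\varrho-i}$. The usual estimate for a Langlands
quotient \cite[Chapters IV and XI]{BW} gives
$|\la u,gu\ra|\ll\delta(a)^{-1/2}\Delta(g)^{e'}$ for $e<e'<1$. The Haar measure
has density $O(\delta(a))$ in Cartan coordinates, and $\prod|a_i|^{e'-i}$ is
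integrable on $|a_i|\geq1$. This proves the first assertion.

For the second we may take $g$ and $h$ in the split tori. Let $b_l^{\pm1}$,
$1\leq l\leq\varrho+k$, be the eigenvalues of $h$, ordered as above. In a
suitable Schr\"odinger model, one of finitely many, $gh$ acts by a normalized
dilation. Its modulus $D$ is the product of those absolute values of
eigenvalues of $g\otimes h$ that exceed $1$. Hence
$|\la gh\varphi,\varphi'\ra|\leq D^{-1/2}\|\varphi\|_1\|\varphi'\|_\infty$.
Finally $D^{1/2}=\prod_{i,l}\max(|a_i|,|b_l|)$ is at least
$\Delta(g)^{\varrho+k}$, and also at least $|b_1|^n\Delta(g)^{\varrho+k-1}$.
\end{proof}

For $k\geq0$ we therefore have the continuous $H_k$-invariant Hermitian form
\[
 Z_k(\varphi,\varphi')=\int_G\la g\varphi,\varphi'\ra\la u,gu\ra\,dg
\]
on $\omega_k$. Let $R_k$ be its radical. We use Li's theorem \cite{L} in the
following form.
\begin{enumerate}
\item[(Li)] For large $k$, the quotient $\omega_k/R_k$ is the space of smooth
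vectors of an irreducible unitary representation of $H_k$ with inner product
$Z_k$.
\end{enumerate}
Li works with $\omega_k\otimes\overline\pi$, but the vectors
$\varphi\otimes\overline u$ have dense image since $u$ is cyclic. They give all
the smooth vectors by admissibility and, for archimedean $F$, the
Casselman--Wallach theorem \cite{C}.

\section{On the local theta lift}

Our main local result is the following.

\begin{thm}\label{T:local}
Let $k\geq0$ and $0\neq\ell\in\Fu_k$.
\begin{enumerate}[(1)]
\item For every $f\in C_c^\infty(H_k)$ there is $\varphi'\in\omega_k$ with
$\ell\circ\omega_k(f)=Z_k(\,\cdot\,,\varphi')$. In particular $\ell(R_k)=0$.
\item Let $k\geq1$. If $\ell(h\varphi)=0$ for all $h\in H_k$, then
$\varphi\in R_k$. Consequently $\Theta_k(\pi)=\omega_k/R_k$, and this
representation is irreducible.
\end{enumerate}
\end{thm}

To pass up the tower, define $\ell^+\in\Fu_{k+j}$ by $\ell^+(\Phi)=\ell(\Phi(0))$.

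\begin{lemma}\label{L:radical}
If $j\geq2n$, then $\ell^+(R_{k+j})=0$.
\end{lemma}

\begin{proof}
The tuples that span $W$ form an open set $U\subset W^j$ of full measure. We
have $\|g^{-1}x\|\gg\|g\|$ locally uniformly for $x\in U$. So $G$ acts properly
on $U$, and for $\Phi\in R_{k+j}$, $x\in U$ and $u'$ in the Hilbert space of
$\pi$ the integral
\[
 O(x,u')=\int_G\la u',gu\ra\,(g\Phi)(x)\,dg
\]
converges absolutely in $\omega_k$. For $\Phi'$ with compact support in $U$,
\[
 0=Z_{k+j}(\Phi,\Phi')=\int_U\la O(x,u),\Phi'(x)\ra\,dx .
\]
Thus $O(x,u)=0$. Since $O(x,gu)=g\,O(g^{-1}x,u)$, we get $O(x,u')=0$ for all
$u'$. Write $\ell=\la T\,\cdot\,,u\ra$ and sum over an orthonormal basis:
\[
 0=\sum_i\la T\,O(x,u_i),u_i\ra
  =\int_G\la T((g\Phi)(x)),gu\ra\,dg=\int_G\ell(\Phi(g^{-1}x))\,dg .
\]
So all orbital integrals of the Schwartz function $\ell\circ\Phi$ vanish on
$U$, and therefore $\int_{W^j}\ell(\Phi(x))\,dx=0$. As $R_{k+j}$ is stable under
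the Fourier transform, $\ell(\Phi(0))=0$ as well.
\end{proof}

To come back down we use two limits. Given $\varphi\in\omega_k$, put
$\Phi_t(x)=\phi(tx)\varphi$ for $t\in F^\times$, where $\phi\in\Sw(W^j)$ and
$\phi(0)=1$. By Lemma \ref{L:bound} and dominated convergence,
\begin{equation}\label{E:lim1}
 \lim_{t\to0}Z_{k+j}(\Phi_t,\Phi')=Z_k\Big(\varphi,\int_{W^j}\Phi'(x)\,dx\Big).
\end{equation}
Let $a_t\in\GL(X)$ be the scalar $t$, so that
$a_t\Phi_1=\chi'(t)^j|t|^{nj}\Phi_t$. For $\overline\nu\in\overline N$ we have
$(\overline\nu\Phi_t)(0)=(a_t^{-1}\overline\nu a_t\Phi_1)(0)$, and
$a_t^{-1}\overline\nu a_t\to1$. Hence
\begin{equation}\label{E:lim2}
 \lim_{t\to0}\ell^+(\nu am\overline\nu\,\Phi_t)
   =\chi'(\det a)|\det a|^n\,\ell(m\varphi),
\end{equation}
locally uniformly on the open cell $N\GL(X)H_k\overline N$ of $H_{k+j}$.

\begin{proof}[Proof of Theorem \ref{T:local}]
(1) Take $j$ large. By \eqref{E:lim2} there is a test function $f^+$ on the open
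cell, a product of $f$ with test functions in $\nu$, $a$ and $\overline\nu$,
such that
\[
 \lim_{t\to0}\ell^+(\omega_{k+j}(f^+)\Phi_t)=\ell(\omega_k(f)\varphi)
 \qquad\text{for all }\varphi .
\]
By Lemma \ref{L:radical}, $\ell^+$ is a distribution vector of the unitary
representation in (Li). Smoothing it gives a smooth vector, so
$\ell^+\circ\omega_{k+j}(f^+)=Z_{k+j}(\,\cdot\,,\Phi')$ for some $\Phi'$. Now
apply \eqref{E:lim1}.

(2) The first assertion and (1) give $\Theta_k(\pi)=\omega_k/R_k$. They also
give irreducibility, since a proper closed submodule is killed by some non-zero
element of $\Fu_k$. For large $k$ the first assertion follows from (1) and (Li).
We descend from $k+1$ to $k\geq1$, and so take $j=1$.

Suppose $\ell(H_k\varphi)=0$. After replacing $\ell$ by a non-zero
$\ell\circ\omega_k(f)$, we may assume by (1) and Lemma \ref{L:bound} that
\begin{equation}\label{E:decay}
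 |\ell(m\varphi_1)|\ll p(\varphi_1)\|m\|^{-n}
 \qquad(m\in H_k,\ \varphi_1\in\omega_k).
\end{equation}
Let $\Phi'\in\omega_{k+1}$ be finite under $K\subset H_{k+1}$. By induction
$\omega_{k+1}/R_{k+1}$ is irreducible and admissible, and $\ell^+$ is a non-zero
functional on it. So the $K$-finite functional $Z_{k+1}(\,\cdot\,,\Phi')$ equals
$\ell^+\circ\omega_{k+1}(f^+)$ for some $f^+\in C_c^\infty(H_{k+1})$. By
\eqref{E:lim1},
\[
 Z_k\Big(\varphi,\int\Phi'\Big)
   =\lim_{t\to0}\int_{H_{k+1}}f^+(h)\,\ell^+(h\Phi_t)\,dh .
\]
By \eqref{E:lim2} the integrand tends to $0$ almost everywhere. The vectors
$\int\Phi'$ are dense in $\omega_k$. Hence $\varphi\in R_k$, provided that
$\ell^+(h\Phi_t)$ has a locally integrable majorant independent of $t$.

To find one, let $X=F\epsilon$. For $z\in V_{k+1}$ write $\alpha(z)\epsilon$ and
$z_0$ for its components in $X$ and $V_k$. If $h=\nu am\kappa$ is an Iwasawa
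decomposition and $z\in\epsilon^\perp$ is bounded, then
$h^{-1}(\epsilon\wedge z)=a^{-1}\kappa^{-1}(\epsilon\wedge m^{-1}z_0)$. So
\eqref{E:decay} gives
\[
 |\ell^+(h\Phi_1)|\ll|a|^n\|m\|^{-n}\ll\|h^{-1}(\epsilon\wedge z)\|^{-n}.
\]
Apply this to $ha_t$ with $h$ in a compact set, and put $y=h^{-1}\epsilon$.
Keep only the component in $\epsilon\wedge V_k$, on which $a_t^{-1}$ acts by
$t^{-1}$. We obtain
\[
 |\ell^+(h\Phi_t)|\ll\|\alpha(y)z_0-\alpha(z)y_0\|^{-n}
 \qquad\text{for bounded }z\in y^\perp .
\]
For a unit vector $z\in V_k$ orthogonal to $y_0$, the norm on the right is
$|\alpha(y)|$. Next take $z=(y_0,x)\epsilon-(y,\epsilon)x$, where $x\in V_k$ is
a unit vector with $|(y_0,x)|\gg\|y_0\|$. Then the vector on the right is
$-(y_0,x)y_0+O(|\alpha(y)|)$. One of the two norms is therefore
$\gg\|y_0\|^2$, and
\[
 |\ell^+(h\Phi_t)|\ll\|y_0\|^{-2n}.
\]
The map $h\mapsto y_0$ is a submersion at its zeros, because there the tangent
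space at $y$ to the orbit $H_{k+1}\epsilon$ contains $V_k$. Since
$\dim V_k>2n$, the majorant is locally integrable.
\end{proof}

The next proposition is the only place where the local hypothesis of Theorem
\ref{T:main} enters.

\begin{prop}\label{P:onto}
Suppose that $\pi$ occurs in $\omega_0$. Let $1\leq j\leq k$ and
$0\neq T\in\Hom_G(\omega_k,\pi)$. Then the image of \eqref{E:section} contains
all $K$-finite vectors.
\end{prop}

\begin{proof}
By admissibility it is enough to show that a $K$-finite $f'$ with
$(f^T_\Phi,f')=0$ for all $\Phi$ is zero. The values of $f'$ on $K$ lie in a
finite dimensional subspace of $\pi(C_c^\infty(G))u$. Hence
$(f^T_\Phi,f')=\la T\varphi_\Phi,u\ra$ for an $H_k$-map
$\Phi\mapsto\varphi_\Phi\in\omega_k$ that does not depend on $T$. By Theorem
\ref{T:local}, $\varphi_\Phi\in R_k$, and so $(f^{T'}_\Phi,f')=0$ for
\emph{every} $T'\in\Hom_G(\omega_k,\pi)$.

Choose $0\neq T_0\in\Hom_G(\omega_{k-j},\pi)$, and let $T'$ be its composite
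with evaluation at $0$ on $\omega_k=\Sw(W^j,\omega_{k-j})$. In the model
$\Omega_k=\Sw(W_j^j,\Omega_{k-j})$, the evaluation map $\Omega_k\to\omega_k$
restricts the variable to $(Y\oplus W)^j$, integrates over $Y^j$, and applies
$\Omega_{k-j}\to\omega_{k-j}$ to the values. Thus
\[
 f^{T'}_{\phi\otimes\Psi}(g)=\eta_\phi(g)\,f^{T_0}_\Psi(g),\qquad
 \eta_\phi(g)=\int_{Y^j}\phi(g^{-1}y)\,dy ,
\]
for $\phi\in\Sw(W_j^j)$ and $\Psi\in\Omega_{k-j}$. The $G_j$-orbit of a basis of
$Y$ is a locally closed submanifold of $W_j^j$, and a principal $\GL(j)$-bundle
over the compact space $P_j\backslash G_j$. So the Godement sections $\eta_\phi$
are all the smooth sections of a line bundle on $P_j\backslash G_j$. It follows
that $\la f^{T_0}_\Psi(g),f'(g)\ra=0$ for each $g$ and $\Psi$. As $T_0$ has
dense image, $f'=0$.
\end{proof}

\section{On the global theta lift}

From now on $F$ is a number field and $\pi$ is cuspidal. Each $\pi_v$ is
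bounded by some $e_v<1$ and occurs in $\omega_0$. The Satake parameters of
$\pi_v$ have absolute value at most $q_v^{e_v}$. So $L(s)$ is holomorphic and
non-zero for $\Re s>2$, and its order at $s=1$ does not change when $S$ is
enlarged. We let $k$ be the first occurrence of $\pi$.

\begin{prop}\label{P:zero}
If $k\geq1$, then $M(s)$ and $L(s)/L(s+1)$ vanish at $s=k$.
\end{prop}

We first construct automorphic forms with a single exponent.

\begin{lemma}\label{L:forms}
Let $1\leq j\leq k$, and let $f\in I_j(k-\frac{j-1}2)$ be $K$-finite. There is
an automorphic form $\vartheta$ on $G_j(\A)$ whose constant term along $P_j$
transforms under $\GL(j,\A)$ by $\chi|\det|^{\varrho+k}$ and has
$\pi$-component $f$.
\end{lemma}

\begin{proof}
Let $u=\otimes u_v\in\pi$. The non-zero map $\varphi\mapsto\theta(\varphi,u)$
factors through $\bigotimes_v\Theta_k(\pi_v)$, whose factors are irreducible by
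Theorem \ref{T:local}. Its image is cuspidal, and the Petersson product on the
image is a product of local invariant forms. Choose a pure tensor $\varphi'$
with $\xi=\theta(\varphi',u)\neq0$, and let $T\varphi$ be the projection of
$\theta(\varphi,\xi)$ to $\pi$. Then
$\la T\varphi,u\ra=\la\theta(\varphi,u),\xi\ra$ is a product of non-zero local
functionals, so $T=\otimes T_v$ with $T_v\neq0$. By Proposition \ref{P:onto},
$f=f^T_\Phi$ for some $K$-finite $\Phi$. By (R1), we may take
$\vartheta=\theta(\Phi,\xi)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:zero}]
Take $f$ and $\vartheta$ as in the lemma with $j=1$, and let $f'$ be $K$-finite.
Let $a(g)$ be the $\GL(1)$-part in the Iwasawa decomposition of $g\in G_1(\A)$.
The truncation $E^C(f',s)$ of $E(f',s)$ at a large height $C$ is rapidly
decreasing. For large $\Re s$ it is the sum over $P_1(F)\backslash G_1(F)$ of
\[
 \mathbf 1_{|a|\leq C}\,f'_s-\mathbf 1_{|a|>C}\,M(s)f'_s .
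\]
Unfolding this sum gives, for suitable measures, the Maass--Selberg relation
\[
 \int_{G_1(F)\backslash G_1(\A)}E^C(f',s)\,\overline\vartheta
 =\frac{C^{s+k}}{s+k}\,(f',f)-\frac{C^{k-s}}{s-k}\,(M(s)f',f),
\]
which extends to all $s$ by continuation.

Suppose that $M(s)f'$ has leading term $(s-k)^{-d}f''$ with $d\geq0$, and choose
$f$ with $(f'',f)\neq0$. The right side then has a pole of order $d+1$ at $k$.
By (E1) the left side has a pole of order at most $d$. This contradiction shows
that $M(s)f'$ vanishes at $k$ for all $f'$. By (E2), so does $L(s)/L(s+1)$.
\end{proof}

We need one more statement, about the point $s=2$.

\begin{prop}\label{P:two}
\begin{enumerate}[(a)]
\item $L(s)$ is holomorphic at $s=2$.
\item If $L(s)$ has no zero at $s=1$, then $k\neq2$.
\end{enumerate}
\end{prop}

If $\sup_v e_v<1$, the Euler product converges absolutely near $s=2$. Then (a)
is clear, and (b) follows from Proposition \ref{P:zero}. The general case is
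proved in the next section.

\begin{proof}[Proof of Theorem \ref{T:main}]
Suppose that $k\geq1$. Since $L(k+1)$ is finite, Proposition \ref{P:zero} gives
$L(k)=0$. This is excluded by hypothesis for $k=1$, by Proposition \ref{P:two}
for $k=2$, and by absolute convergence for $k\geq3$. Hence $k\leq0$, and
$\Theta_0(\pi)\neq0$ by (R2).

Now let $L(s)$ have a pole at $1$, and suppose that $k=0$. Let $\tau$ be a
constituent of the cuspidal representation $\Theta_0(\pi)$. By (R3) and
Proposition \ref{P:two}(a), the quotient
$L^S(s,\tau\otimes\chi')/L^S(s+1,\tau\otimes\chi')$ has at least a double pole
at $1$. By (E2), so does the intertwining operator of $\chi'|\;|^s\rtimes\tau$,
contrary to (E1). Hence $k\leq-1$ and $\Theta_{-1}(\pi)\neq0$.
\end{proof}

\section{On the point $s=2$}

\begin{proof}[Proof of Proposition \ref{P:two}(a)]
Fix $v\notin S$ and embed $\pi_v$ in an unramified principal series with
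parameters $\nu_i$, where $|\Re\nu_i|<1$. Then $M_v(s)$ is the restriction of a
product of rank one operators with parameters among $s\pm\nu_i$ and $s$. For
real $s\geq2$ these parameters have real part greater than $1$. So $M_v(s)$ is
holomorphic and invertible, and the Hermitian form $(M_v(s)f,f')$ is
non-degenerate.

If $L(s)$ had a pole at $2$, so would $M(s)$. The local form at $s=2$ would be a
tensor factor of the residue, hence semi-definite by (E1). By continuity on each
$K$-type, it would be definite for all $s\geq2$. But the spherical matrix
coefficient of $\chi_v|\;|^s\rtimes\pi_v$ is unbounded for large $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:two}(b)]
Suppose that $k=2$, so that $M(2)=0$. We construct a square integrable form on
$G_2(\A)$ and then show that it cannot exist.

Let $B\subset P_2$ have Levi subgroup $\GL(1)^2\times G$. For
$\lambda=(s_1,s_2)$ put
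$I(\lambda)=\chi|\;|^{s_1}\times\chi|\;|^{s_2}\rtimes\pi$. Each intertwining
operator $M(w,\lambda)$ has one factor for each positive root made negative by
$w$. These factors are induced from $M(s_1)$, $M(s_2)$ and $A(s_1\pm s_2)$. Here
$A(z)$ is the operator for $\GL(2)$; it satisfies (E1), and its only pole in
$\Re z\geq1$ is at $z=1$.

The Eisenstein series $E(f,s)$ of $f\in I_2(s)\subset I(s-\frac12,s+\frac12)$
has cuspidal components only along $B$. Its constant term there is
\cite[II.1.7]{MW}
\[
 f+M(s+\tfrac12)f+A(2s)M(s+\tfrac12)f+M(s-\tfrac12)A(2s)M(s+\tfrac12)f .
\]
At $s=\frac32$ the two middle terms vanish. The last has a finite value
$f^*\in I(-2,-1)$, since the pole of $M$ at $1$ is at most simple. So $E(f,s)$
is holomorphic at $\frac32$ \cite[I.4.10]{MW}. The last operator is the standard
one for $P_2$, and its factor outside $S$ is
\[
 \frac{L(s-\frac12)}{L(s+\frac32)}\cdot\frac{\zeta^S(2s)}{\zeta^S(2s+1)} .
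\]
By hypothesis this has no zero at $\frac32$. As in (E2), we can therefore choose
$f$ with $f^*\neq0$.

Take $\vartheta$ for this $f$ from Lemma \ref{L:forms} with $j=2$, and replace
it by its component with cuspidal support $\chi\otimes\chi\otimes\pi$
\cite[III.3]{MW}. Its only cuspidal component, along $B$, is then $f$ plus
similar sections with values in other copies of $\pi$. (For orthogonal $G$ we
allow twists of $\pi$ by sign characters, which change the intertwining
operators only by signs.) We absorb these sections into $f$, which keeps
$f^*\neq0$. The form
\[
 \eta=E(f,\tfrac32)-\vartheta
\]
now has the single cuspidal component $f^*$, with exponent $(-2,-1)$. By
Langlands' criterion \cite[I.4.11]{MW}, $\eta$ is square integrable.

Let $q$ be a polynomial whose zeros are exactly the poles of $M(s)$ in $s>1$ on
the $K$-types involved. Then $q(1)q(2)\neq0$. For $t\geq2$ and very positive
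$\lambda_0$, form the pseudo-Eisenstein series
\[
 E_t=\int_{\Re\lambda=\lambda_0}\phi_t(\lambda)E_B(f^*,\lambda)\,d\lambda,
 \qquad \phi_t(\lambda)=q(s_1)q(s_2)\exp\big(t(s_1^2+s_2^2-5)\big),
\]
where $E_B$ is the Eisenstein series of $I(\lambda)$. Unfolding gives
$\la E_t,\eta\ra=q(2)q(1)(f^*,f^*)$, a non-zero constant. On the other hand
\cite[II.2.1]{MW},
\[
 \|E_t\|^2=\int_{\Re\lambda=\lambda_0}\sum_w\phi_t(\lambda)\,
 \overline{\phi_t(-w\overline\lambda)}\,(M(w,\lambda)f^*,f^*)\,d\lambda .
\]
The integrand is holomorphic for $\Re s_2>1$ and $\Re(s_1-s_2)>1$, and decreases
rapidly in vertical strips. We move the contour to
$\lambda=(2+\frac2t,1+\frac1t)+iy$ with $y\in\R^2$.

The only factors with a pole near this contour are $M(s_2)$ and $A(s_1-s_2)$. If
both occur in $M(w,\lambda)$, then $w$ is the longest element and $M(s_1)$
occurs too. That factor vanishes at $s_1=2$, and
$|s_1-2|\leq|s_2-1|+|s_1-s_2-1|$. Therefore, for some $c$,
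\[
 \|E_t\|^2\ll\int_{\R^2}\exp(-2t|y|^2)(1+|y|)^c
 \Big(\frac1{t^{-1}+|y_2|}+\frac1{t^{-1}+|y_1-y_2|}\Big)dy
 \ll\frac{\log t}{\sqrt t}.
\]
So $\la E_t,\eta\ra\to0$ as $t\to\infty$, a contradiction.
\end{proof}

\end{document}
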